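\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\vec}{\boldsymbol}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}\sloppy
\title[One model for all operator-scaling fields]{Invariance principles for all operator-scaling random fields from one nearest-neighbor model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bierm\'e, Durieu and Wang obtained a family of operator-scaling Gaussian random fields as scaling limits of a lattice model with dependence of unbounded range. We ask which random fields are scaling limits of models with finitely many states and nearest-neighbor interactions. For each $d\ge2$ we construct one such model on $\Z^d$, with hard constraints and a single real parameter, a fugacity. Let $W$ be any $(E,H)$-operator-scaling field, Gaussian or not, with $E$ diagonal and $0<H<\operatorname{tr}E$, that has stationary rectangular increments and is $L^p$-continuous for some $p>1$. For a dense set of fugacities, $W$ is the scaling limit of every Gibbs measure of the model. The convergence is functional under a moment condition on the supremum of $W$. In particular, a continuous Gaussian field is a scaling limit of this model as soon as it is a scaling limit of some bounded stationary field.
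\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Lamperti \cite{Lam}, a scaling limit of the partial sums of a stationary sequence is self-similar and has stationary increments. For random fields, the directions may have to be scaled at different rates. Let $E=\operatorname{diag}(\beta_1,\dots,\beta_d)$ with all $\beta_r>0$, and let $q=\operatorname{tr}E$. For a field $(X_{\vec x})_{\vec x\in\Z^d}$ and real $n\ge1$, consider the partial sums
\[
S^E_n(\vec t)=\sum_{0\le x_r<\lfloor n^{\beta_r}t_r\rfloor,\ r=1,\dots,d}X_{\vec x},\qquad \vec t\in[0,\infty)^d .
\]
When $X$ is bounded and stationary, the candidates for a limit of $n^{-H}S_n^E$ are the fields $(W(\vec t))_{\vec t\in[0,\infty)^d}$ with the following two properties, apart from the boundary case $H=q$; see \cite{BMS,DP}. We write $W(R)$ for the rectangular increment of $W$ over a box $R$.
\begin{enumerate}
\item[(W1)] $W$ vanishes on the coordinate hyperplanes and has stationary rectangular increments: $(W(R+\vec a))_R\stackrel{fdd}=(W(R))_R$ for all $\vec a\in[0,\infty)^d$.
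\item[(W2)] $W$ is $(E,H)$-operator-scaling with $0<H<q$: $(W(\lambda^E\vec t))_{\vec t}\stackrel{fdd}=(\lambda^HW(\vec t))_{\vec t}$ for all $\lambda>0$.
\end{enumerate}
The converse question is which of these fields come from a discrete model, and from what kind of model. It is part of the program of Sinai \cite{Sin} and Dobrushin \cite{Dob}, who studied self-similar fields as the possible large-scale limits of lattice systems.

Hammond and Sheffield \cite{HS} found a walk with $\pm1$ steps that scales to fractional Brownian motion with $H>1/2$. Each step copies an earlier one, at a heavy-tailed distance. Bierm\'e, Durieu and Wang \cite{BDW} carried this model to $\Z^d$ and obtained a new family of operator-scaling Gaussian fields. They also pointed out that many operator-scaling Gaussian fields, among them most fractional Brownian sheets, cannot arise from their model. Further families were reached by random partitions \cite{DW}, aggregation \cite{SW}, long-range voter dynamics \cite{Dro} and singular spectral densities \cite{PS}. In these constructions the long memory of the limit is supplied by dependence of unbounded range or by averaging many independent copies, and each construction has its own family of limits. For models with finitely many states and local interactions, the known limits are particular fields, such as the Gaussian free field for dimers \cite{Ken} or the magnetization field of the planar Ising model \cite{CGN}.

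The purpose of this paper is to show that a single local model produces all the candidates, under a mild integrability assumption.

\medskip
A \emph{nearest-neighbor model} consists of a finite set $\Sigma$, a set of allowed pairs in $\Sigma\times\Sigma$ for each coordinate direction, a subset $\Sigma_*\subset\Sigma$ of \emph{particles}, and an observable $f:\Sigma\to\{-1,0,1\}$. A configuration $\sigma\in\Sigma^{\Z^d}$ is \emph{admissible} if all neighboring pairs are allowed. A \emph{Gibbs measure with fugacity $z>0$} is a probability measure on admissible configurations with the following property. For each finite set $\Lambda$, given the configuration outside $\Lambda$, the admissible fillings of $\Lambda$ have probabilities proportional to
\[
z^{\#\{\vec x\in\Lambda\,:\,\sigma_{\vec x}\in\Sigma_*\}}.
\]
Gibbs measures, including translation-invariant ones, exist for every $z$ as soon as there is an admissible configuration. The field of interest is $X_{\vec x}=f(\sigma_{\vec x})$.

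\begin{theorem}\label{thm:main}
For every $d\ge2$ there is a nearest-neighbor model on $\Z^d$, with admissible configurations, that has the following properties. Let $W$ satisfy {\rm(W1)} and {\rm(W2)} for some $E$ and $H$.
\begin{enumerate}[\rm(a)]
\item Assume that $\vec t\mapsto W(\vec t)$ is continuous in $L^p$ for some $p>1$. Then there is a dense set of $z\in(0,\infty)$ such that, under every Gibbs measure with fugacity $z$, the field $X$ can be coupled with copies $W_n$ of $W$ so that
\[
\lim_{n\to\infty}\ \sup_{\vec t\in[0,1]^d}\E\big|n^{-H}S_n^E(\vec t)-W_n(\vec t)\big|^p=0 .
\]
\item Assume that $W$ has continuous paths and $\sup_{[0,1]^d}|W|\in L^p$ for some $p>q/H$. Then the same statement holds with the supremum inside the expectation. In particular, $n^{-H}S^E_n\Rightarrow W$ in $D([0,1]^d)$.
\end{enumerate}
In both cases the convergence is uniform over the Gibbs measures with fugacity $z$.
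\end{theorem}

The states, the allowed pairs, the particles and the observable depend only on $d$. All of $E$, $H$ and the law of $W$ are selected by the number $z$. The theorem covers every extremal Gibbs measure, so the randomness of the limit does not come from mixing different pure states. The assumption $d\ge2$ is needed, since in dimension one the Gibbs measures of an irreducible model are finite Markov chains.

For Gaussian fields we obtain a characterization.

\begin{theorem}\label{thm:gauss}
Let $d\ge2$, let $E$ be as above and $H>0$. Let $W$ be a nonzero centered Gaussian field on $[0,\infty)^d$ with continuous paths. The following are equivalent, convergence being understood in law and uniformly on compact sets.
\begin{enumerate}[\rm(i)]
\item $n^{-H}S_n^E\Rightarrow W$ for some bounded stationary field $X$.
\item $W$ satisfies {\rm(W1)} and {\rm(W2)}.
\item For a dense set of fugacities, $n^{-H}S_n^E\Rightarrow W$ under every Gibbs measure of the model of Theorem~\ref{thm:main}.
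\end{enumerate}
\end{theorem}

Thus the model has among its limits all the fields of \cite{BDW}, critical or not, and all fractional Brownian sheets with indices in $(0,1)$. It also has non-Gaussian and heavy-tailed limits. Every number in $(0,2d)$ is the growth exponent of the variance on cubes for some $z$, and an arbitrarily small change of $z$ can turn any of these limits into any other. The model is not a simple one: it has hard constraints, and its state space is very large. We do not know whether the hard constraints can be removed.

\medskip
Several earlier results are close in spirit. Burton and Denker \cite{BD}, Voln\'y \cite{Vol}, and Kosloff and Voln\'y \cite{KV} produced Gaussian and stable limits in every aperiodic system, using a non-local observable built for the purpose as a sum over scales. Computation has been embedded in local rules to prescribe entropies \cite{HM}, subactions \cite{Hoc,DRS,AS} and sets of ground states \cite{GST}; see \cite{CGPV} for a recent general framework. It has also been used to make quantum phase diagrams and renormalization flows uncomputable \cite{BCW,WOC}. The idea of reading a program from a real parameter by repeated sampling comes from algorithmic self-assembly \cite{KS,Dot}. To our knowledge, none of these works prescribes the scaling limit of a Gibbs measure. The only deep result that we use is the simulation theorem of Durand, Romashchenko and Shen \cite{DRS} and Aubrun and Sablik \cite{AS}, recalled as Theorem~\ref{thm:sim}.

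The proof has three parts. First, local rules can make random bits constant on large boxes, feed them to Boolean circuits, and write the results on sparse sublattices. This works at all scales at once, provided each scale uses few bits. Second, few bits per scale suffice to imitate $W$. We patch together independent copies of $W$, each responsible for a bounded region and a long window of scales. The seams are placed at random, as in the low-diameter decompositions of \cite{LS}, so a given observation rarely sees one. Each patch is followed by a diluted copy of opposite sign. This cancels the contribution of small scales along the faces of a box, and is what allows every $H>0$. Third, the instructions for the scale $2^k$ can be compressed into $O(\log k)$ bits, which the circuits at that scale learn by estimating $z$.

The paper is organized as follows. Section~\ref{sec:model} constructs a general class of nearest-neighbor models and describes their Gibbs measures. Section~\ref{sec:approx} proves the multiscale approximation of $W$. Section~\ref{sec:WIP} selects the model and proves Theorem~\ref{thm:main}. Section~\ref{sec:limits} contains the proof of Theorem~\ref{thm:gauss} and examples.

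\section{The model}\label{sec:model}

In this section we describe a class of random fields built from independent bits, and show that each of them is the observable of a nearest-neighbor model. The member of the class needed for Theorem~\ref{thm:main} is chosen in Section~\ref{sec:universal}.

Throughout, a \emph{box} is a product $R=\prod_rR_r$ of bounded intervals $[a_r,b_r)$, and $|\cdot|$ denotes length or volume. A box is \emph{dyadic} if its sides have the form $[a2^m,(a+1)2^m)$ with integers $a$ and $m\ge0$. We write $\vec e_r$ for the unit vectors, $\Theta_{\vec c}F=F(\cdot-\vec c)$, and $\log=\log_2$. For a field $X$ on $\Z^d$, $X(R)$ is its sum over $R\cap\Z^d$. The ring of $2$-adic integers is $\Z_2$. An object that is periodic under $2^m\Z^d$ can be translated by $\vec\xi\in\Z_2^d$, using the residue of $\vec\xi$ modulo $2^m$. In the same way, a subset of $\Z$ with period $2^m$ is regarded as a subset of $\Z_2$.

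\subsection{Coins and lamps}\

Put $\gamma_k=2^{\lceil k^{2/3}\rceil}$. A \emph{$k$-tiling} is a partition of $\R^d$ into the translates of a box by the lattice that its sides generate, where the side lengths are powers of $2$ and the corners lie in $\gamma_k\Z^d$.

A \emph{coin of rank $k$} is a $k$-tiling that is declared to be \emph{fair} or \emph{biased}. Several coins may have the same tiling. Each tile of each coin receives an independent bit. The bit equals $1$ with probability $1/2$ for a fair coin, and with probability $z/(1+z)$ for a biased one.

A \emph{lamp of rank $k$} consists of:
\begin{itemize}
\item a dyadic box $Q$ that generates a $k$-tiling, and a sign $\varepsilon\in\{\pm1\}$;
\item \emph{spacings} $\Delta_r$ and \emph{periods} $P_r$, all powers of $2$, and \emph{offsets} $c_r\in|Q_r|\Z$, such that
\[
\gamma_k\le\Delta_r\le|Q_r|\le c_r\le P_r-|Q_r|,\qquad r=1,\dots,d;
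\]
\item a nonempty circuit of NAND gates. Its inputs are coins with ranks in $[k,2k]$ whose tilings are refined by the tiling of $Q$.
\end{itemize}
For a tile $Q'$ of the tiling of $Q$, let $\varphi(Q')\in\{0,1\}$ be the value of the circuit on the bits of the tiles containing $Q'$. Given a coset $G\subset\Z^d$ of $\prod_r\Delta_r\Z$, the \emph{light} of the lamp is the field
\begin{equation}\label{eq:light}
\varepsilon\sum_{\vec y\in\prod_rP_r\Z}\varphi(Q+\vec y)\prod_{r=1}^d(1-\Theta_{c_r\vec e_r})\,\ind_{G\cap(Q+\vec y)} .
\end{equation}
It takes values in $\{-1,0,1\}$ and is supported in $G$. The term of index $\vec y$ is supported in its \emph{frame}, the box with side lengths $P_r$ and the same lower corner as $Q+\vec y$. This term is a product of functions of one variable, each with sum zero. Hence:
\begin{equation}\label{eq:corner}
\text{a term of \eqref{eq:light} sums to zero over a box $R$, unless its frame contains a corner of $R$.}
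\end{equation}
So at most $2^d$ terms contribute to the sum over $R$. The same holds for integrals if $\ind_G$ is replaced by a constant.

A \emph{scheme} is a computable sequence of finite lists of coins and lamps, one list for each rank $k\ge k_0$, with at most $2^{k^{1/3}}$ coins and gates at rank $k$. Different lamps have different gates. Here $k_0$ is a large constant depending only on $d$.

\begin{proposition}\label{prop:real}
For every scheme there are a nearest-neighbor model with admissible configurations, and a coset $G$ for each lamp, with the following properties.
\begin{enumerate}[\rm(i)]
\item The cosets are pairwise disjoint. Those of rank at least $k$ are contained in $2^{\lceil\sqrt k\rceil}\Z^d$.
\item Every admissible configuration has a \emph{phase} $\vec\xi\in\Z_2^d$. Under any Gibbs measure with fugacity $z$, and conditionally on $\vec\xi$, the field $X$ agrees outside at most one site with a field distributed as the sum of all the lights, translated by $-\vec\xi$.
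\end{enumerate}
\end{proposition}

The rest of the section proves this proposition. It is enough to use rules of finite range, and to let the observable and the particles depend on finitely many neighboring sites. Indeed, recording at each site the pattern in a large cube around it gives a nearest-neighbor model with the same Gibbs measures.

\subsection{The background}\

\begin{theorem}[{\cite[Theorem 1]{DRS}, \cite{AS}}]\label{thm:sim}
Let $\mathcal Y$ be the set of bi-infinite sequences over a finite alphabet that avoid a recursively enumerable list of words. There are a second finite alphabet, rules of finite range on $\Z^2$, and a map from the second alphabet to the first, such that the letterwise images of the configurations obeying the rules are exactly the arrays $(y_{x_1})_{\vec x\in\Z^2}$ with $y\in\mathcal Y$.
\end{theorem}

Call a function $F$ from $\Z_2\setminus\{0\}$ to a finite set \emph{effective} if, on the elements of each valuation $e$, it depends on finitely many digits through a table that can be computed from $e$.

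\begin{lemma}\label{lem:back}
Let $F_r$ $(1\le r\le d)$ and $F_{rs}$ $(1\le r<s\le d)$ be effective. There are rules of finite range on $\Z^d$ such that every configuration obeying them determines a phase $\vec\xi\in\Z_2^d$, and each site $\vec x$ carries the letters
\[
F_r(y_r)\quad\text{and}\quad F_{rs}(y_r+y_s),\qquad\text{where }\vec y=\vec x+\vec\xi .
\]
A letter whose argument is $0$ is unspecified. Every phase for which no $\xi_r$ and no $\xi_r+\xi_s$ is in $\Z$ occurs.
\end{lemma}

\begin{proof}
Add to each function $F$ a component giving the valuation of its argument modulo $3$. Let $\mathcal Y_F$ be the set of sequences $(a_t)_{t\in\Z}$ such that, for some $\xi\in\Z_2$, we have $a_t=F(t+\xi)$ whenever $t+\xi\ne0$. This set is closed and shift-invariant. By compactness, a word does not occur in $\mathcal Y_F$ if and only if, for some $e$, every $\xi$ contradicts it at a position where $t+\xi$ has valuation at most $e$. For given $e$ this is a finite check, so Theorem~\ref{thm:sim} applies to $\mathcal Y_F$. The sequence determines $\xi$. Indeed, if $\xi-\xi'$ has valuation $e$, there is $t$ such that $t+\xi$ and $t+\xi'$ have valuations $e$ and $e+1$.

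Extend the configurations of Theorem~\ref{thm:sim} to be constant in the other $d-2$ directions, and make unimodular changes of coordinates. This gives one layer for each linear form $x_r$ and $x_r+x_s$, with phases $\xi_r$ and $\xi_{rs}$. We add one rule: at each site, the valuations modulo $3$ in the layers $r$, $s$ and $rs$ are not all different.

If $\xi_{rs}=\xi_r+\xi_s$ and no argument is zero, this rule holds, because two of $y$, $y'$, $y+y'$ always have the same valuation. Suppose instead that $\delta=\xi_{rs}-\xi_r-\xi_s$ is nonzero, with valuation $e$. Choose $\vec x$ with $y_r\equiv2^{e+1}-\delta$ and $y_s\equiv2^{e+1}$ modulo $2^{e+3}$. The three valuations are then $e$, $e+1$ and $e+2$, and the rule fails.
\end{proof}

We now reserve room for the scheme. For $g\ge1$ let
\[
N_g=2^{\lceil2^{g/2}\rceil},\qquad K_g=(N_1\cdots N_g)^d,\qquad K_0=1 .
\]
Write elements of $\Z_2$ in the mixed radix that has, for each \emph{stage} $g$ and \emph{direction} $r\le d$, one digit in $\{0,\dots,N_g-1\}$ with place value $K_{g-1}N_g^{r-1}$. For $1\le j<N_g$, the \emph{slot} $(g,r,j)$ is the set
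\[
o+K_{g+1}\Z_2,\qquad o=jK_{g-1}N_g^{r-1}<K_g .
\]
We call $o$ its \emph{base}. An element of this slot has exactly one nonzero digit in the stages up to $g+1$. The slots are therefore disjoint.

The ranks $k\in[2^g,2^{g+1})$ are assigned to stage $g$. If $k_0$ is large, then for such $k\ge k_0$,
\begin{equation}\label{eq:sizes}
2K_{g+2}\text{ divides }\gamma_k,\qquad K_{g-1}\ge2^{\sqrt k}.
\end{equation}
The first relation holds because $\log K_{g+2}=O(\sqrt k)$.

Append to the circuit of each lamp two negations, that is, NAND gates with equal inputs. We call them the \emph{exit} and the \emph{relay}, in this order. The relay is given the tiling by frames. All other gates of the lamp are given the tiling of $Q$. Coins and gates will be called \emph{variables}. The inputs of a gate of stage $g$ are variables of stage $g$ or $g+1$.

Stage $g$ has at most $3\cdot2^g2^{2^{(g+1)/3}}$ variables, which is less than $N_g/2$. We can thus assign to each variable $v$ of stage $g$, computably, two slots of its own in each direction $r$. Let $o_{v,r}$ and $o'_{v,r}$ be their bases, and let $\partial_{v,r}$ be the set of $r$-th coordinates of the corners of the tiles of $v$. Inside these two slots, define the \emph{sheet track} and the \emph{cut track}
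\[
\mathsf S_{v,r}=o_{v,r}+K_{g+1}+2K_{g+1}\Z,\qquad \mathsf C_{v,r}=o'_{v,r}+\partial_{v,r}.
\]
The coset of a lamp with relay $v$ is $G=\prod_rG_r$, where $G_r=o_{v,r}+K_{g+1}+\Delta_r\Z\subset\mathsf S_{v,r}$. Part (i) of Proposition~\ref{prop:real} follows from \eqref{eq:sizes}.

Each sheet track carries two further pieces of data.
\begin{itemize}
\item The \emph{ports} are $\mathsf P_{v,r}=\mathsf S_{v,r}$, with two exceptions. For an exit when $r=2$, and for a relay when $r\ne2$, we set $\mathsf P_{v,r}=\mathsf S_{v,r}\cap(Q_r+P_r\Z)$.
\item The \emph{mark} is a function $\chi_{v,r}:\mathsf S_{v,r}\to\{-1,0,1\}$. For a biased coin, it is the indicator of the first point of $\mathsf S_{v,r}$ after each point of $\partial_{v,r}$. For a relay, it is $1$ on $G_r\cap(Q_r+P_r\Z)$, $-1$ on the translate of this set by $c_r$, and $0$ elsewhere; when $r=1$ it is further multiplied by $\varepsilon$. All other marks are zero.
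\end{itemize}

Let $F_r(y)$ record whether $y$ lies in a track of direction $r$, whether it is a port, and its mark. To define $F_{rs}(y)$, let $g$ be the stage of the lowest nonzero digit of $y$. Suppose that exactly two digits of stages $g$ and $g+1$ are nonzero, one of direction $r$ and one of direction $s$. These digits name two slots, and $F_{rs}(y)$ records the following:
\begin{itemize}
\item whether each slot holds a sheet track or a cut track;
\item whether they belong to the same variable, and if so whether it is a fair coin, a biased coin, a relay or another gate;
\item whether the variable of the second slot is the first input, and whether it is the second input, of the variable of the first slot.
\end{itemize}
In all other cases $F_{rs}(y)$ is blank. These functions are effective and take finitely many values, so we may apply Lemma~\ref{lem:back} to them.

Suppose that $y_r$ and $y_s$ lie in tracks of directions $r$ and $s$, and let $g$ be the smaller of their stages. There is no carry in the stages up to $g+1$ when they are added. So $F_{rs}(y_r+y_s)$ is the record of their two slots if the stages differ by at most one, and is blank otherwise. It is also blank if one of $y_r,y_s$ lies in a track and the other is $0$.

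\subsection{The random field}\

On top of the background, each site has $d$ registers $\eta_1(\vec x),\dots,\eta_d(\vec x)\in\{0,1\}^2$. The \emph{output} of a register is the NAND of its two bits. With $\vec y=\vec x+\vec\xi$, we impose three rules.
\begin{enumerate}
\item[(R1)] For $r\ne s$, we have $\eta_r(\vec x+\vec e_s)=\eta_r(\vec x)$, unless $y_r\in\mathsf S_{v,r}$ and $y_s\in\mathsf C_{v,s}$ for some $v$.
\item[(R2)] If $r\ne s$, $y_r\in\mathsf S_{v,r}$ and $y_s\in\mathsf S_{v,s}$, then $\eta_r(\vec x)=\eta_s(\vec x)$. If moreover $v$ is a coin, the two bits of $\eta_r(\vec x)$ are equal.
\item[(R3)] If $v'$ is the $i$-th input of $v$, $y_2\in\mathsf P_{v',2}$, and $y_r\in\mathsf P_{v,r}$ for all $r\ne2$, then the $i$-th bit of $\eta_1(\vec x)$ equals the output of $\eta_2(\vec x)$.
\end{enumerate}
Suppose that $y_r\in\mathsf S_{v,r}$ for all $r$, and let $J$ be the product of $\prod_r\chi_{v,r}(y_r)$ and the output of $\eta_1(\vec x)$. If $v$ is a relay, we set $X_{\vec x}=J$. If $v$ is a biased coin and $J=1$, the site holds a particle. There are no other particles, and $X$ vanishes at all other sites.

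All these conditions are evaluated from the letters at $\vec x$. The letter $F_{rs}$ is consulted only when $F_r$ and $F_s$ both indicate a track. Thus the rules have finite range.

\begin{proof}[Proof of Proposition~\ref{prop:real}(ii)]
We first dispose of the unspecified letters. By the last paragraph of the previous subsection, they can affect a condition on a pair $r,s$ only where $y_r=y_s=0$. In (R1) and (R2), this involves only the registers $\eta_r$ on the hyperplanes $\{y_r=0\}$, which belong to no variable. Rule (R3), the observable and the particles need a nonblank letter $F_{1s}$ for every $s\ge2$. They can therefore be affected only at the site where $\vec y=\vec0$, if there is one. In neither case is a register of a variable constrained.

Now fix a variable $v$ of stage $g$. By (R1), the register $\eta_r$ on a hyperplane with $y_r\in\mathsf S_{v,r}$ is constant between consecutive cuts. By (R2), the pieces in different directions are joined. So $v$ has one value in $\{0,1\}^2$ for each of its tiles, where the boundaries of the tile are moved to the cuts.

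This displacement has no effect. Consider a gate of stage $g$ and one of its inputs, or a single variable of stage $g$. By \eqref{eq:sizes}, their tile boundaries are multiples of $2K_{g+2}$. Their cuts come less than $K_{g+1}$ after a boundary. Each point of their sheet tracks comes more than $K_{g+1}$ after the preceding multiple of $2K_{g+2}$. Hence a site whose coordinates all lie in these sheet tracks sees the values of the tiles that contain it.

Rule (R3) applies at some site of every tile of every gate, for each input. For a relay, it applies only inside the translate of $Q$ by the periods that the frame contains. So the rules say exactly that the outputs of the coins are arbitrary bits, one for each tile, and that the gates compute the circuits from them. In particular, admissible configurations exist. The marks were chosen so that $X$ is the sum of the lights \eqref{eq:light}, translated by $-\vec\xi$, outside the exceptional site. Each tile of a biased coin holds one particle if its bit is $1$, and none otherwise.

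It remains to identify the law of the bits. Fix a coin and a site. Consider the map that flips the bit of the tile containing that site and recomputes all gates. A coin is read by finitely many lamps, and each of them changes in a bounded region. So this map is an involution of the admissible configurations that changes only a fixed finite set of sites. It preserves the phase and all other bits. It changes the number of particles by one if the coin is biased, and not at all if it is fair. By the Gibbs property, given the phase and all other bits, this bit equals $1$ with probability $z/(1+z)$ or $1/2$, respectively. Hence the bits are independent given the phase, with the required laws.
\end{proof}

\section{An approximation theorem}\label{sec:approx}

In this section we approximate $W$, at all large scales simultaneously, by a sum of independent pieces of bounded extent. Fix $W$ and $p$ as in case (a) or (b) of Theorem~\ref{thm:main}. Replacing $(E,H,n)$ by $(E/\beta,H/\beta,n^\beta)$, we assume from now on that $\min_r\beta_r=1$. By (W1), the increments of $W$ extend to all boxes of $\R^d$. They are centered: continuity, additivity and (W1) give $\E W(R)=c|R|$, and (W2) forces $c=0$.

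For a random function $F$ of boxes and a box $\Gamma$, put
\[
\nn F_\Gamma=\sup_{R\subset\Gamma}\|F(R)\|_p\ \text{ in case (a)},\qquad
\nn F_\Gamma=\Big\|\sup_{R\subset\Gamma}|F(R)|\Big\|_p\ \text{ in case (b)}.
\]
A locally integrable function $F$ on $\R^d$ is identified with $R\mapsto\int_RF$. Define $\omega(\epsilon)$ as $\nn W_{[0,4)^d}$, with the supremum restricted to boxes that have a side of length at most $\epsilon$. By uniform continuity, and dominated convergence in case (b), $\omega(\epsilon)\to0$ as $\epsilon\to0$. Constants $C$ may depend on $W$ and $p$, but not on the phase.

\subsection{Averages}\

Let $m_r(j)$, $j\ge2$, be integers that are nondecreasing in $j$ and satisfy
\begin{equation}\label{eq:m}
\beta_rj-2\le m_r(j)\le\beta_rj .
\end{equation}
Fix a phase $\vec\xi$. The \emph{$j$-cells} are the tiles of the dyadic tiling with side lengths $2^{m_r(j)}$, translated by $-\vec\xi$. These tilings are nested. We call $j$ the \emph{level}. Let $\A_jW$ be the function equal to $W(Q)/|Q|$ on each $j$-cell $Q$.

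\begin{lemma}\label{lem:avg}
Let $\Gamma$ be a box with $|\Gamma_r|\le2\cdot2^{\beta_r\ell}$ for all $r$. Then
\begin{align}
\nn{\A_jW-W}_\Gamma&\le C2^{H\ell}\omega(2^{j-\ell})&&\text{if }j\le\ell,\label{eq:low}\\
\nn{\A_jW}_\Gamma&\le C2^{q\ell+(H-q)j}&&\text{if }j\ge\ell.\label{eq:high}
\end{align}
\end{lemma}

\begin{proof}
Given a box $R$, move the two endpoints of $R_r$ to the right by a common uniform amount in $[0,2^{m_r(j)})$, and round them down to the grid of $j$-cells. Do this independently for each $r$, and call the result $R'$. A $j$-cell $Q$ lies in $R'$ with probability $|Q\cap R|/|Q|$. So $\A_jW(R)$ is the average of $W(R')$. Moreover, $W(R')-W(R)$ is a signed sum of at most $2d$ increments, each over a box whose side in some direction $r$ has length at most $2^{\beta_rj}$. Rescaling by $2^{-\ell E}$ gives \eqref{eq:low}, since $\beta_r\ge1$.

For \eqref{eq:high}, note that $\Gamma$ meets at most $C$ cells of level $j$, and that $\|\A_jW(\vec x)\|_p\le C2^{(H-q)j}$ for every $\vec x$.
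\end{proof}

\subsection{Patching independent copies}\label{sec:patch}\

Let $\ell_i$ be increasing integers such that $T_i=\ell_i-\ell_{i-1}$ is at least $8$, is nondecreasing, and tends to infinity. Let $M_i$ be positive integers with
\begin{equation}\label{eq:M}
M_i\to\infty,\qquad \epsilon_i:=M_i^{2d}\big(\omega(2^{-T_i})+2^{-T_i}\big)\to0 .
\end{equation}
We call $i$ an \emph{epoch}, consider only epochs $i\ge i_0$, and put $L_i=2^{\ell_{i+2}}$.

The \emph{blocks} of epoch $i$ are the $\ell_{i+2}$-cells. The \emph{tile} $2B$ of a block $B$ is the concentric box with twice the side lengths. We write $D_{i,r}=2^{m_r(\ell_{i+2})+1}$ for these lengths. The blocks fall into $2^d$ parity classes, and the tiles of each class form a tiling.

Each block $B$ of epoch $i$ receives a copy $W_B$ of $W$ and a uniform variable $u_B\in\{0,\dots,T_i-1\}$, all independent. Let $U_B$ be the box obtained by moving each face of $B$ outwards by $u_B$ cells of level $\ell_{i+1}$. Since $T_i\le2^{T_{i+2}-3}$, we have $B\subset U_B\subset2B$. Put $b_B=\ell_{i-1}+u_B$.

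We say that $B$ \emph{claims} the pair $(\vec x,j)$ if $\vec x\in U_B$ and $j\ge b_B$. Later epochs have priority over earlier ones. Within an epoch, priority follows a fixed order of the parity classes. The \emph{owner} of $(\vec x,j)$ is the block of highest priority that claims it. If $\ell_i\le j<\ell_{i+1}$, then $(\vec x,j)$ is claimed by a block of epoch $i$ and by no block of epoch $i+2$ or later. So it has an owner, of epoch $i$ or $i+1$. Define
\[
Y_B(\vec x)=\sum_{j\,:\,B\text{ owns }(\vec x,j)}(\A_j-\A_{j+1})W_B(\vec x).
\]

For $B$ of epoch $i$ and $\vec x\in U_B$, the levels that $B$ owns at $\vec x$ form an interval starting at $b_B$, possibly empty. It is determined by the variables $u_{B'}$ of the blocks of epochs $i$ and $i+1$ whose tiles contain $\vec x$. At most $2\cdot4^d$ such tiles meet $2B$. Therefore $2B$ splits into at most $C$ boxes $V$, each a union of $\ell_{i+1}$-cells, on each of which $B$ owns a fixed interval of levels $[b,b')$. Thus
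\begin{equation}\label{eq:pieces}
Y_B=(\A_b-\A_{b'})W_B\ \text{ on }V,\qquad \ell_{i-1}\le b\le b'\le\ell_{i+1}.
\end{equation}

Let $Y_i$ be the sum of the $Y_B$ over the blocks of epoch $i$. We add the diluted copies of opposite sign by setting
\begin{equation}\label{eq:Z}
Z_i=M_i^{-d}\sum_{\vec a\in\{1,\dots,M_i\}^d}\ \prod_{r=1}^d(1-\Theta_{a_rD_{i,r}\vec e_r})Y_i
=\sum_{\vec a\in\{0,\dots,M_i\}^d}w_i(\vec a)\,\Theta_{\vec aD_i}Y_i .
\end{equation}
Here $\vec aD_i=(a_rD_{i,r})_r$, and $w_i(\vec a)=(-1/M_i)^{\#\{r:a_r\ne0\}}$. Note that for $\rho\ge1$,
\begin{equation}\label{eq:w}
w_i(\vec0)=1,\qquad \sum_{\vec a}|w_i(\vec a)|^\rho=(1+M_i^{1-\rho})^d .
\end{equation}

Finally, we allow small errors. For $B$ of epoch $i$, let $\wt W_B(Q)$ be random variables indexed by the $\ell_{i-1}$-cells $Q\subset2B$, such that
\begin{equation}\label{eq:acc}
\Big\|\max_Q\frac{|\wt W_B(Q)-W_B(Q)|}{|Q|}\Big\|_p\le C2^{-T_i}L_i^{H-q}.
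\end{equation}
The pairs $(W_B,\wt W_B)$ are independent of each other and of the variables $u_{B}$. Extend $\wt W_B$ additively to unions of cells, and define $\wt Y_B$, $\wt Y_i$, $\wt Z_i$ as above with $\wt W_B$ in place of $W_B$. Put $\wt Z=\sum_{i\ge i_0}\wt Z_i$ and $\Gamma_n=\prod_r[0,n^{\beta_r})$.

\begin{proposition}\label{prop:approx}
For each large $n$ there is a copy $W'$ of $W$, on the same probability space, such that $\nn{\wt Z-W'}_{\Gamma_n}=o(n^H)$ as $n\to\infty$, uniformly in the phase.
\end{proposition}

\begin{proof}
Let $\kappa=\lceil\log n\rceil$, let $B^*$ be the owner of $(\vec0,\kappa)$, and put $W'=W_{B^*}$. This is a copy of $W$, because $B^*$ depends only on the variables $u_B$. Fix an integer $A$, and let $n$ be large in terms of $A$. Until the end of Step 4 we condition on all the $u_B$. The bounds will not depend on their values.

\smallskip\noindent\emph{Step 1: fine epochs.} Call $i$ \emph{fine} if $\ell_{i+2}<\kappa$. By \eqref{eq:pieces} and \eqref{eq:low} with $\ell=\ell_{i+2}$,
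\begin{equation}\label{eq:YB}
\nn{Y_B}_{2B}\le CL_i^H\omega(2^{-T_i}).
\end{equation}
Apply the identity $\ind_{[s,t)}-\ind_{[s-c,t-c)}=\ind_{[t-c,t)}-\ind_{[s-c,s)}$ in each coordinate of \eqref{eq:Z}. It gives
\[
Z_i(R)=M_i^{-d}\sum_{\vec a\in\{1,\dots,M_i\}^d}\ \sum_{\vec y\text{ corner of }R}\pm\, Y_i\Big(\prod_r[y_r-a_rD_{i,r},y_r)\Big).
\]
Each box on the right meets at most $CM_i^d$ tiles. In case (a), we get $\nn{Z_i}_{\Gamma_n}\le C\epsilon_iL_i^H$. In case (b), at most $CM_i^d(n/L_i)^q$ tiles occur as $R$ varies in $\Gamma_n$. Bounding the $p$-th power of a maximum by the sum of the $p$-th powers gives $\nn{Z_i}_{\Gamma_n}\le C\epsilon_i(n/L_i)^{q/p}L_i^H$. With $H'=H$ in case (a) and $H'=H-q/p>0$ in case (b), we obtain
\[
\sum_{i\text{ fine}}\nn{Z_i}_{\Gamma_n}\le Cn^H\sum_{i\text{ fine}}\epsilon_i(L_i/n)^{H'}=o(n^H),
\]
since the $L_i$ are distinct powers of $2$ below $2n$, and $\epsilon_i\to0$.

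For the other epochs, split $Y_B$, $Y_i$ and $Z_i$ according to the level $j$. The \emph{low}, \emph{middle} and \emph{high} parts correspond to $j<\kappa-A$, $|j-\kappa|\le A$ and $j>\kappa+A$. Fine epochs own only low levels, because $T_i\to\infty$. If $i$ is not fine, every translate of $\Gamma_n$ meets at most $C$ tiles of epoch $i$. Recall also that $\sum_{\vec a}|w_i(\vec a)|=2^d$.

\smallskip\noindent\emph{Step 2: low and high levels.} At most three epochs that are not fine own low levels, since they satisfy $\ell_{i-1}<\kappa\le\ell_{i+2}$. On each box $V$ of \eqref{eq:pieces}, the low part of $Y_B$ is zero or has the form $(\A_b-\A_{b''})W_B$ with $b,b''\le\kappa-A$. By \eqref{eq:low} with $\ell=\kappa$, the low parts contribute at most $Cn^H\omega(2^{-A})$.

Each level is owned by blocks of at most two epochs. By \eqref{eq:high}, the high parts contribute at most
\[
C\sum_{j>\kappa+A}n^q2^{(H-q)j}\le Cn^H2^{-(q-H)A}.
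\]

\smallskip\noindent\emph{Step 3: the diluted copies at middle levels.} At most three epochs can own middle levels. They satisfy $\ell_{i+1}>\kappa-A$, so their $T_i$ and $M_i$ tend to infinity with $n$. For such an epoch, consider the middle part of $\sum_{\vec a\ne\vec0}w_i(\vec a)\Theta_{\vec aD_i}Y_i$. It is constant on $(\kappa-A)$-cells, and at most $C_A$ of these meet $\Gamma_n$.

Its value at $\vec x$ is a sum of independent centered variables, one for each block. Each tile contains at most one of the points $\vec x-\vec aD_i$, and each of these points lies in $2^d$ tiles. The variable attached to such a tile has $L^p$ norm at most $C_A|w_i(\vec a)|n^{H-q}$. With $\rho=\min(p,2)>1$, the Marcinkiewicz--Zygmund inequality gives $\|\sum\zeta_l\|_p\le C(\sum\|\zeta_l\|_p^\rho)^{1/\rho}$ for independent centered $\zeta_l$. By \eqref{eq:w}, the value at $\vec x$ has norm at most $C_An^{H-q}M_i^{1/\rho-1}$. The contribution of these terms is therefore $o(n^H)$.

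\smallskip\noindent\emph{Step 4: the main term.} What remains of $\sum_iZ_i$ is
\[
Y^{\rm mid}(\vec x)=\sum_{|j-\kappa|\le A}(\A_j-\A_{j+1})W_{{\rm owner}(\vec x,j)}(\vec x).
\]
Let $\mathcal G$ be the event that $B^*$ owns every pair in $\Gamma_n\times\{\kappa-A,\dots,\kappa+A\}$. On $\mathcal G$, we have $Y^{\rm mid}=(\A_{\kappa-A}-\A_{\kappa+A+1})W'$ on $\Gamma_n$. By Lemma~\ref{lem:avg},
\[
\nn{Y^{\rm mid}-W'}_{\Gamma_n}\le Cn^H\big(\omega(2^{-A})+2^{-(q-H)A}\big).
\]
Off $\mathcal G$, the same quantity is at most $C_An^H$.

Only the blocks of the epochs in Step 3 whose tiles meet $\Gamma_n$ can own one of these pairs. There are at most $C$ such blocks. If each of them claims either all of the pairs or none, then $\mathcal G$ holds. This fails for $B$ only if $b_B\in(\kappa-A,\kappa+A]$ or a face of $U_B$ cuts $\Gamma_n$. The faces move in steps of $2^{m_r(\ell_{i+1})}\ge2^{\beta_r(\kappa-A)-2}$. So at most $C_A$ of the $T_i$ values of $u_B$ are bad, and $\mathbb P(\mathcal G^c)\to0$. Averaging the $p$-th powers of our bounds over the $u_B$, and letting first $n$ and then $A$ tend to infinity, we obtain $\nn{\sum_iZ_i-W'}_{\Gamma_n}=o(n^H)$.

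\smallskip\noindent\emph{Step 5: the errors.} By \eqref{eq:pieces}, $|\wt Y_B-Y_B|$ is everywhere at most twice the maximum in \eqref{eq:acc}. So $\wt Y_B-Y_B$ satisfies \eqref{eq:YB} with $2^{-T_i}$ in place of $\omega(2^{-T_i})$, and Step 1 applies to it. For an epoch that is not fine, $L_i\ge n$ and
\[
\nn{\wt Z_i-Z_i}_{\Gamma_n}\le C2^{-T_i}n^qL_i^{H-q}.
\]
The sum of these bounds is $o(n^H)$.
\end{proof}

\section{An invariance principle}\label{sec:WIP}

We now prove Theorem~\ref{thm:main}. In Section~\ref{sec:code} we encode $W$ in a binary sequence, from which an algorithm produces lamps that imitate $\wt Z$. In Section~\ref{sec:universal} we build one scheme that reads this sequence from the fugacity. Section~\ref{sec:proof} bounds the remaining errors.

\subsection{Encoding the limit field}\label{sec:code}\

A \emph{program} is an infinite binary sequence. It begins with a self-delimiting code for the integer parts of $\beta_1,\dots,\beta_d,H$. It continues with $d+2$ interleaved streams: the binary digits of the fractional parts of these numbers, and a concatenation of self-delimiting \emph{records} numbered $\tau=1,2,\dots$.

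We describe record $\tau$ of the program of $W$. Put $T=2^{\tau+3}$ and $N=2^{\lceil8T\max_r\beta_r\rceil+3}$. Let $M$ be the largest power of $2$ with $M\le T$ and $M^{4d}\omega(2^{-T})\le1$, or $M=1$ if there is none. For $\theta=(\theta_0,\dots,\theta_d)\in[0,2]^{d+1}$, consider the random array
\[
W^\theta(\vec c)=2^{\theta_0}\,W\Big(\prod_r2^{-\theta_r}[c_r,c_r+1)\Big),\qquad \vec c\in\{0,\dots,N-1\}^d .
\]
The map $\theta\mapsto W^\theta$ is uniformly continuous in $L^p$. Laws with finite support and dyadic values and weights are dense for the Wasserstein distance of order $p$. Hence there are integers $e$ and $I$, and integer tables
\[
\Phi_{\theta'}(\vec y,\vec c),\qquad \theta'\in(2^{-e}\Z\cap[0,2])^{d+1},\quad \vec y\in\{0,1\}^I,\quad \vec c\in\{0,\dots,N-1\}^d,
\]
with the following property. Whenever $|\theta-\theta'|_\infty\le2^{1-e}$, a uniform $\vec y\in\{0,1\}^I$ can be coupled with $W$ so that
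\begin{equation}\label{eq:table}
\Big\|\max_{\vec c}\big|2^{-e}\Phi_{\theta'}(\vec y,\vec c)-W^\theta(\vec c)\big|\Big\|_p\le2^{-9qT}.
\end{equation}
The record lists $M,N,e,I$ and the tables in binary. It is padded to a length of at least $\max(2^T,N,e,I)$.

The parameters of Section~\ref{sec:approx} are obtained from the program as follows. Let $\beta_r^{(j)}$ and $H^{(j)}$ be the truncations of $\beta_r$ and $H$ after $\lceil2\log j\rceil$ binary places, and put
\[
m_r(j)=\lfloor j\beta_r^{(j)}\rfloor,\qquad h(j)=\lfloor jH^{(j)}\rfloor .
\]
Then $m_r$ is nondecreasing, \eqref{eq:m} holds, and $Hj-2\le h(j)\le Hj$. Let $\tau(j)$ be the number of records completed within the first $\lfloor\log j\rfloor$ bits of their stream. Set
\[
\ell_0=2,\qquad T_i=2^{\tau(\ell_{i-1})+3},\qquad \ell_i=\ell_{i-1}+T_i .
\]
Epoch $i$ uses the record numbered $\tau(\ell_{i-1})$, and $M_i$ is the number $M$ in that record. Then \eqref{eq:M} holds.

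We call $k=\ell_i$ the \emph{rank} of epoch $i$, and from now on we take $i$ large. The record used has length at most $\log k$. Therefore
\begin{equation}\label{eq:small}
T_i\le\log\log k,\qquad e,I\le\log k,\qquad |\Phi_{\theta'}|\le k .
\end{equation}
Since $\tau(j)$ grows by at most one when $j$ doubles, we also have $T_{i+3}\le2T_i$. Hence $\ell_{i+3}-\ell_{i-1}\le8T_i$, and a tile of epoch $i$ has at most $N$ cells of level $\ell_{i-1}$ along each side.

Write $\ell=\ell_{i-1}$ and $h=h(\ell)$. Put $\theta_0=H\ell-h$ and $\theta_r=\beta_r\ell-m_r(\ell)$. Define $\theta'$ by the same formulas with $H^{(\ell)}$ and $\beta_r^{(\ell)}$, rounded down to $2^{-e}\Z$. Then $|\theta-\theta'|_\infty\le1/\ell+2^{-e}\le2^{1-e}$. Give each block $B$ of epoch $i$ an independent uniform $\vec y_B\in\{0,1\}^I$. For the $\ell$-cell $Q$ in position $\vec c$ of the tile $2B$, set
\[
\wt W_B(Q)=2^{h-e}\Phi_{\theta'}(\vec y_B,\vec c).
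\]
By (W1) and (W2), the array $(W(Q))_Q$ has the law of the corresponding part of $2^hW^\theta$. So \eqref{eq:table} provides a coupling of $\vec y_B$ with a copy $W_B$ of $W$, under which the left side of \eqref{eq:acc} is at most
\[
C2^{(H-q)\ell-9qT_i}\le CL_i^{H-q}2^{-qT_i}.
\]
Thus \eqref{eq:acc} holds, and Proposition~\ref{prop:approx} applies.

We realize $u_B$ and $\vec y_B$ by fair coins of rank $k$, whose tiling is that of the tiles in the parity class of $B$. We call them \emph{position coins} and \emph{table coins}; we need $\log T_i$ of the former and $I$ of the latter.

\begin{lemma}\label{lem:lamps}
For all large $i$, with $k=\ell_i$, there is a list of $k^{O(1)}$ lamps of rank $k$ with the following properties.
\begin{enumerate}[\rm(i)]
\item If $\ind_G$ is replaced by its density $\prod_r\Delta_r^{-1}$ in \eqref{eq:light}, the sum of their lights, translated by $-\vec\xi$, is $\wt Z_i$.
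\item The spacings satisfy $\log\Delta_r=\beta_r(1-H/q)k+O(\log k)$. The periods are at most $2^{k^2}$. The boxes satisfy $|Q_r|\le2^{\beta_rk}$. Each lamp reads $O(\log k)$ position and table coins.
\item An algorithm that does not depend on $W$ decides, from $k$ and the first $O(\log k)$ bits of the program, whether $k$ is the rank of an epoch, and if so produces the list.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\vec\xi=\vec0$. Let $v$ be the volume of an $\ell_{i+1}$-cell. By \eqref{eq:pieces}, on each $\ell_{i-1}$-cell $Q$ the function $\wt Y_i$ equals $\nu(Q)2^{h-e}/v$, with $\nu(Q)$ an integer. By \eqref{eq:small}, $|\nu(Q)|\le Ck\,v/|Q|\le k^2$.

The integer $\nu(Q)$ is a function of the position coins of epochs $i$ and $i+1$ and the table coins of epoch $i$, read in the tiles that contain $Q$. This function is unchanged when $Q$ is translated by $\prod_rP_r\Z$, where $P_r=D_{i+1,r}$. Modulo this lattice there are at most $C2^{8qT_i}\le k$ cells $Q$.

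Take a cell $Q$ from each class. For each $\vec a\in\{1,\dots,M_i\}^d$, each sign $\varepsilon$ and each integer $1\le l\le k^2$, introduce a lamp with box $Q$, sign $\varepsilon$, periods $P_r$ and offsets $a_rD_{i,r}$. Its circuit computes the indicator of $\{\varepsilon\nu\ge l\}$. The offsets are permitted because $P_r/D_{i,r}\ge2^{T_i-2}\ge M_i+1$.

Choose the spacings with product $2^S=M_i^d\,v\,2^{e-h}$. Then (i) follows from \eqref{eq:Z}. By \eqref{eq:small}, $S=(q-H)k+O(\log k)$. For $r<d$ take $\log\Delta_r=\lfloor Sm_r(k)/\sum_sm_s(k)\rfloor$, and let $\Delta_d$ make the product exact. This gives (ii). Since $0<H<q$, we have $\gamma_k\le\Delta_r\le|Q_r|$ for large $k$, so these are indeed lamps of rank $k$.

The construction uses only $m_r(j)$, $h(j)$ and $\tau(j)$ for $j\le2k$, and one record of length at most $\log k$. This proves (iii).
\end{proof}

\subsection{The universal scheme}\label{sec:universal}\

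The scheme defined here depends only on $d$. Put $\lambda_k=\lfloor k^{1/4}\rfloor$.

Consider the $k$-tilings with side lengths at most $2^{k^2}$ that consist either of dyadic boxes, or of the doubles of the dyadic boxes of one size and one parity class. On each of them we install, at rank $k$, $\lambda_k$ fair position coins, $\lambda_k$ fair table coins and $64^{\lambda_k}$ biased coins.

For each word $\mathsf w\in\{0,1,2,3\}^{\lambda_k}$ we proceed as follows. Delete all letters up to and including the last $0$ or $3$. In what remains, read $1$ as the bit $0$ and $2$ as the bit $1$. Run the algorithm of Lemma~\ref{lem:lamps} for rank $k$ with these bits as the beginning of a program, stopping if it runs out of bits or meets malformed data. This is a finite computation. We accept the result only if it is a list of at most $2^{\lambda_k}$ lamps of rank $k$, with periods at most $2^{k^2}$, each reading at most $\lambda_k$ of the installed fair coins.

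If the result is accepted, we install these lamps, with one change. Each lamp is switched off unless the following \emph{test} succeeds: the proportion of ones among the $64^{\lambda_k}$ biased coins on the tiling of its box $Q$ has a base-$4$ expansion beginning with $\mathsf w$.

Any function of $\lambda_k$ bits has a circuit with $2^{O(\lambda_k)}$ gates. So does the test, since counting has circuits of polynomial size. There are thus $2^{O(\lambda_k)}$ coins and gates at rank $k$, with a constant depending only on $d$. This is at most $2^{k^{1/3}}$ for $k\ge k_0$, so we have defined a scheme. The model of Theorem~\ref{thm:main} is the one that Proposition~\ref{prop:real} associates with it.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}\

Let $(\zeta_j)_{j\ge1}$ be the program of $W$. Choose $z$ so that the base-$4$ digits of $\pi=z/(1+z)$ are an arbitrary finite word, then a $0$, and then $1+\zeta_1,1+\zeta_2,\dots$. These values of $z$ are dense in $(0,\infty)$. Fix a Gibbs measure with this fugacity, and condition on the phase. None of the bounds below depends on the measure or on the phase.

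Let $\mathsf w_k$ be the word formed by the first $\lambda_k$ digits of $\pi$. For large $k$, the lamps installed for $\mathsf w_k$ are those of Lemma~\ref{lem:lamps} if $k$ is the rank of an epoch, and there are none otherwise. Choose $i_0$ so that this, and everything in Section~\ref{sec:code}, holds for $k\ge\ell_{i_0}$. Let $X^\circ$ be the sum of the lights of these lamps over the epochs $i\ge i_0$, translated by $-\vec\xi$, with the tests omitted. We compare $X$ with $X^\circ$, and then $X^\circ$ with $\wt Z$.

\smallskip\noindent\emph{Step 1: wrong readings of the fugacity.} Put $k_1=(\log n)^{1/3}$. By \eqref{eq:corner}, the light of any lamp of rank $k$ has a sum of absolute value at most $2^d2^{dk^2}$ over any box. So the lamps of rank at most $k_1$ contribute at most $n^{o(1)}$ to $X(R)$ and to $X^\circ(R)$, whatever their circuits compute.

For large $k$, the digits of $\pi$ after the first $\lambda_k$ all lie in $\{1,2\}$. So $\pi$ is at distance at least $4^{-\lambda_k}/3$ from every multiple of $4^{-\lambda_k}$. By Hoeffding's inequality, the proportion of ones used in a given test fails to begin with $\mathsf w_k$ with probability at most $2\exp(-\frac29\,4^{\lambda_k})$. For each lamp, at most $Cn^q$ frames meet $\Gamma_n$. The probability of such a failure in any of these frames, for any lamp of rank above $k_1$, is at most
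\[
Cn^q\sum_{k>k_1}2^{k^{1/3}}\exp\big(-\tfrac29\,4^{\lambda_k}\big),
\]
which is smaller than every power of $n$. If there is no failure, the lamps of rank above $k_1$ contribute equally to $X$ and $X^\circ$ on $\Gamma_n$. In any case $|X-X^\circ|\le2$. The exceptional site of Proposition~\ref{prop:real} changes a sum by at most $1$. Hence
\begin{equation}\label{eq:err1}
\Big\|\sup_{R\subset\Gamma_n}|X(R)-X^\circ(R)|\Big\|_p\le n^{o(1)}.
\end{equation}

\smallskip\noindent\emph{Step 2: cosets versus densities.} Consider a lamp of an epoch of rank $k$, and a box $R\subset\Gamma_n$. By \eqref{eq:corner}, replacing $\ind_G$ by its density changes the sum over $R$ by at most $4^d$ terms of the form
\[
\#(G\cap R')-|R'|\prod_r\Delta_r^{-1}.
\]
Here $R'$ is a box with $|R'_r|\le\bar n^{\beta_r}$, where $\bar n=\min(n,2^k)$. By Lemma~\ref{lem:lamps}(ii), $|R'_r|/\Delta_r\le k^{O(1)}\bar n^{\beta_rH/q}$. In each coordinate the number of points differs from $|R'_r|/\Delta_r$ by at most one. Each term is therefore bounded in absolute value by
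\[
\sum_r\prod_{s\ne r}\big(1+|R'_s|/\Delta_s\big)\le k^{O(1)}n^{H(1-1/q)},
\]
where we used $\beta_r\ge1$. There are $k^{O(1)}$ lamps in the epoch. So the epochs of rank at most $k_2=(q\log n)^2$ contribute at most $(\log n)^{O(1)}n^{H(1-1/q)}$ to $|X^\circ(R)-\wt Z(R)|$.

By Proposition~\ref{prop:real}(i), the lamps of rank above $k_2$ have disjoint supports inside one translate of a cubic lattice of mesh at least $n^q$. Together they contribute at most $1$ to $|X^\circ(R)|$. The corresponding functions $\wt Z_i$ are bounded by $k^{O(1)}2^{(H-q)k}$, so their total contribution to $\wt Z(R)$ tends to zero. We conclude that, surely,
\begin{equation}\label{eq:err2}
\sup_{R\subset\Gamma_n}|X^\circ(R)-\wt Z(R)|\le(\log n)^{O(1)}n^{H(1-1/q)}+C .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.} Enlarge the probability space by the copies $W_B$, coupled with the table coins as in Section~\ref{sec:code}. Proposition~\ref{prop:approx}, \eqref{eq:err1} and \eqref{eq:err2} give
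\[
\nn{X-W'}_{\Gamma_n}=o(n^H).
\]
Put $W_n(\vec t)=n^{-H}W'(\prod_r[0,n^{\beta_r}t_r))$. By (W2), this is a copy of $W$. Replacing $n^{\beta_r}t_r$ by its integer part changes $W_n$ by at most $C\omega(1/n)$, in the norm of case (a) or case (b) respectively. Averaging over the phase completes the proof.\qed

\section{The limit fields}\label{sec:limits}

\subsection{Gaussian fields}\

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Assume (ii). The supremum of a continuous Gaussian field on a compact set has all moments, so Theorem~\ref{thm:main}(b) applies. The identity $S^E_n(\lambda^E\vec t)=S^E_{\lambda n}(\vec t)$ extends the convergence from $[0,1]^d$ to every compact set. This gives (iii). Taking a translation-invariant Gibbs measure shows that (iii) implies (i).

Assume (i). The same identity shows that $W$ is $(E,H)$-operator-scaling, and $W$ clearly vanishes on the coordinate hyperplanes. Translate $X$ by the vector $(\lfloor n^{\beta_r}a_r\rfloor)_r$. Since $X$ is stationary and the limit is continuous, the rectangular increments of $W$ are stationary. Finally, $|S_n^E(\vec t)|\le Cn^qt_1\cdots t_d$. If $H\ge q$, each $W(\vec t)$ is thus a bounded centered Gaussian variable, and $W=0$. Hence $H<q$.
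\end{proof}

\begin{example}[The fields of Bierm\'e, Durieu and Wang]
In the notation of \cite[Sections 4 and 5]{BDW}, the limit fields are Gaussian, have continuous versions and stationary rectangular increments, and are $(E',H)$-operator-scaling with $H=\gamma_0+q(E')-q(E'')/2$. The definition of $\gamma_0$ there gives $q(E'')\ge\gamma_0q(\pi_\ge E)>2\gamma_0$, so $H<q(E')$. Moreover $H-q(E')/2\ge\gamma_0(1-q(\pi_>E)/2)>0$. So each of these fields is a functional limit of our model.
\end{example}

\begin{example}[Fractional fields]
A fractional Brownian sheet with indices $H_1,\dots,H_d\in(0,1)$ satisfies (W1) and (W2) with $E$ the identity and $H=\sum_rH_r$. So does the field of integrals over boxes of the isotropic Gaussian noise with spectral density $|\vec y|^{d-2H}$, for $(d-1)/2<H<d$. For $d\ge3$ the latter family includes the Gaussian free field. By the convergence of second moments in Theorem~\ref{thm:main}, the sheets show that every number in $(0,2d)$ occurs as the growth exponent of the variance of $X$ summed over a cube.
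\end{example}

\subsection{Non-Gaussian fields}\

\begin{example}[Failure of the central limit theorem]
Let $W(\vec t)=\prod_rB_r(t_r)$, where the $B_r$ are independent Brownian motions. Theorem~\ref{thm:main}(b) applies with $E$ the identity and $H=d/2$. For a dense set of fugacities, in every extremal Gibbs measure, the sum of $X$ over a large cube has variance asymptotic to the volume and a non-Gaussian limit.
\end{example}

\begin{example}[Heavy tails]
The symmetric $\alpha$-stable L\'evy sheet with $1<\alpha<2$ satisfies (W1) and (W2) with $H=q/\alpha$, and is $L^p$-continuous for $1<p<\alpha$. By Theorem~\ref{thm:main}(a), it is a limit of the model in finite-dimensional distributions, although $|X|\le1$.
\end{example}

\begin{remark}
If the program of $W$ can be chosen computable, no weight is needed. The lamps of Lemma~\ref{lem:lamps} for $i\ge i_0$, with their fair coins, already form a scheme. Steps 2 and 3 of Section~\ref{sec:proof} then show that $W$ is the limit of every Gibbs measure with uniform conditional laws on a shift of finite type, which now depends on $W$.
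\end{remark}

\begin{remark}
Three questions are left open. First, the model has hard constraints, and our proof gives nothing for finite-range interactions under which every configuration is allowed. Second, its Gibbs measures are not unique, since they carry a phase, although the phase disappears in the limit. Third, a value of $z$ prescribes the limit for one matrix $E$. We have not shown that a single value can reproduce all the regimes of a scaling transition such as those of \cite{BDW,PS}.
\end{remark}

\end{document}
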